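\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Minc}{\mathsf{Minc}}
\newcommand{\Mind}{\mathsf{Mind}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\NEXP}{\mathrm{NEXPTIME}}
\newcommand{\coNEXP}{\mathrm{coNEXPTIME}}
\newcommand{\NEEXP}{\mathrm{2NEXPTIME}}
\newcommand{\coNEEXP}{\mathrm{co2NEXPTIME}}
\newcommand{\lax}{\models_{\mathrm l}}
\newcommand{\str}{\models_{\mathrm s}}
\newcommand{\F}[1]{\mathit{#1}}

\title{Satisfiability of the Boolean Closure of Modal Inclusion Logic:\\ Lax and Strict Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
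Satisfiability of modal inclusion logic is known to be $\EXP$-complete under both lax and strict semantics. We classify the more general satisfiability problem for Boolean combinations of formulas. It is $\NEXP$-complete under lax semantics and $\NEEXP$-complete under strict semantics. Validity and entailment, for which only $\coNEXP$-hardness was known, are complete for the complementary classes. We also determine the complexity of all these problems for atoms of bounded arity, of lax satisfiability over pointed binary trees, and of validity and entailment in modal independence logic.
\end{abstract}

\section{Introduction}

In V\"a\"an\"anen's dependence logic \cite{vaa07}, a formula describes a set of assignments, called a \emph{team}. This makes it possible to treat relationships between variables as atomic statements. Besides functional dependence, the best studied relationships are inclusion \cite{gal12} and independence \cite{gv13}. In the modal setting \cite{vaa08} a team is a set of worlds, and the two kinds of atoms give rise to \emph{modal inclusion logic} $\Minc$ and \emph{modal independence logic} $\Mind$ \cite{kmsv17}.

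Disjunction and diamond can be interpreted on teams in two ways. \emph{Lax semantics} lets a world support both disjuncts and select several successors. \emph{Strict semantics} makes it commit to one. Hella, Kuusisto, Meier and Vollmer \cite{hkmv20} proved that satisfiability of $\Minc$ is $\EXP$-complete in both cases, correcting their earlier claim \cite{hkmv15} that the strict case is harder.

Since $\Minc$ has no classical negation, their theorem does not determine the complexity of validity or entailment. Hella, Kuusisto, Meier and Virtema \cite{hkmv19} showed that validity is $\coNEXP$-hard under both semantics, and left the exact complexity open. Hannula \cite{han19} proved that entailment is $\coNEXP$-complete for quantified propositional inclusion logic. For the modal logics he obtained lower bounds, in particular $\coNEXP^{\mathrm{NP}}$-hardness of validity for $\Mind$. If classical negation may be nested freely, the complexity becomes nonelementary, as L\"uck \cite{lue19} has shown. Two questions on satisfiability itself were also left open: the case of unary inclusion atoms \cite{hs15}, and lax semantics over pointed binary trees \cite{hkmv20}.

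The aim of this paper is to settle these questions. We study satisfiability for the \emph{Boolean closure} of $\Minc$, in which formulas are combined by classical connectives at the top level. Satisfiability, non-validity and non-entailment of $\Minc$ are special cases of this problem. The table lists our results. Each entry is a completeness result under polynomial-time reductions, and it holds over finite models as well. By $\Minc_k$ we mean the fragment with atoms of arity at most $k$, for any fixed $k\ge1$.

\begin{center}\small
\begin{tabular}{llll}
\hline
 & satisfiability & satisfiability of & validity and\\
 & & Boolean closure & entailment\\
\hline
$\Minc$, lax & $\EXP$ \cite{hkmv20} & $\NEXP$ & $\coNEXP$\\
$\Minc$, strict & $\EXP$ \cite{hkmv20} & $\NEEXP$ & $\coNEEXP$\\
$\Minc_k$, lax & $\PSPACE$ & $\PSPACE$ & $\PSPACE$\\
$\Minc_k$, strict & $\PSPACE$ & $\NEXP$ & $\coNEXP$\\
$\Mind$, both & $\NEXP$ \cite{kmsv17} & $\NEEXP$ & $\coNEEXP$\\
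\hline
\end{tabular}
\end{center}

In the second row of the table the new lower bounds are the main work. In the first row the lower bound is that of \cite{hkmv19}, and in the third it is Ladner's \cite{lad77}. The agreement of the two semantics in the first column has a simple explanation: they have the same satisfiable formulas. A single negation in front of a formula makes strict semantics provably harder than lax semantics.

Our arguments build on several known ideas. We view team semantics as a game whose winning condition concerns the set of all positions reached, as in Gr\"adel \cite{gra13}. We replace atoms by guessed truth tables, as was done for dependence atoms in \cite{sev09,han19}. The lax upper bound uses the greatest fixed point character of inclusion logic \cite{gh13,hkmv19}. The strict lower bound encodes exponentially long strings by successor sets, as in \cite{lue19}. Its main new ingredient is a way of making the strict diamond quantify over such strings, which forces countermodels to have doubly exponential size.

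Section~\ref{sec:prelim} fixes the notation and describes truth in terms of certificates. Section~\ref{sec:lax} treats lax semantics and Section~\ref{sec:strict} strict semantics. Binary trees and independence atoms are discussed in Section~\ref{sec:disc}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We consider formulas given by the grammar
\[
\varphi::=p\mid\neg p\mid(\varphi\wedge\varphi)\mid(\varphi\vee\varphi)\mid\Box\varphi\mid\Diamond\varphi\mid \vec p\subseteq\vec q\mid \vec p\perp_{\vec r}\vec q ,
\]
where $\vec p,\vec q,\vec r$ are tuples of proposition symbols. In an \emph{inclusion atom} $\vec p\subseteq\vec q$ both tuples have the same length, its \emph{arity}. The expression $\vec p\perp_{\vec r}\vec q$ is an \emph{independence atom}. The word \emph{atom} always refers to one of these two. The logic $\Minc$ uses only inclusion atoms, $\Mind$ uses only independence atoms, and $\ML$ uses neither.

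Let $M=(W,R,V)$ be a Kripke model and $T\subseteq W$ a team. We write $R(T)$ for the set of successors of worlds in $T$, and $w(\vec p)$ for the tuple of truth values of $\vec p$ at $w$. We put $T(\vec p)=\{w(\vec p)\mid w\in T\}$. The two semantics share the following clauses.
\begin{itemize}
\item A literal holds in $T$ if it is true at every world of $T$.
\item $\varphi\wedge\psi$ holds in $T$ if both conjuncts do, and $\Box\varphi$ holds in $T$ if $\varphi$ holds in $R(T)$.
\item $\vec p\subseteq\vec q$ holds in $T$ if $T(\vec p)\subseteq T(\vec q)$.
\item $\vec p\perp_{\vec r}\vec q$ holds in $T$ if $\{(w(\vec p),w(\vec q))\mid w\in T,\ w(\vec r)=v\}$ is a Cartesian product for every $v$.
\end{itemize}
In lax semantics, written $\lax$, the formula $\varphi\vee\psi$ holds in $T$ if $T=T_1\cup T_2$ with $\varphi$ true in $T_1$ and $\psi$ true in $T_2$. The formula $\Diamond\varphi$ holds in $T$ if $\varphi$ holds in some $T'\subseteq R(T)$ that contains a successor of every world of $T$. In strict semantics, written $\str$, the teams $T_1,T_2$ must be disjoint, and $T'$ must be the image of a function that maps each world of $T$ to one of its successors.

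Strict truth implies lax truth, and the empty team satisfies every formula. Formulas of $\ML$ are \emph{flat}: in either semantics they hold in $T$ if and only if they hold at each $w\in T$ in the usual Kripke sense, written $w\Vdash\varphi$. Within $\ML$ we use $\top,\bot,\neg,\to,\leftrightarrow$ as abbreviations. For a bit tuple $v$, the expression $\vec p=v$ stands for the corresponding conjunction of literals. Numbers are identified with bit tuples, least significant bit first.

The \emph{Boolean closure} $\B(L)$ of a logic $L$ consists of the expressions $\Phi$ built from formulas of $L$, the \emph{components} of $\Phi$, by conjunction and classical negation $\sim$. Here ${\sim}\Phi$ holds in a team if $\Phi$ does not. We call $\Phi$ \emph{satisfiable} if it holds in some nonempty team. A formula $\theta$ is \emph{valid} if it holds in all teams of all models, that is, if ${\sim}\theta$ is unsatisfiable. Likewise $\theta_1,\dots,\theta_j$ \emph{entail} $\theta$ if $\theta_1\wedge\dots\wedge\theta_j\wedge{\sim}\theta$ is unsatisfiable. Thus it suffices to prove upper bounds for the Boolean closure and lower bounds for validity.

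\paragraph{Extended atoms.}
An \emph{extended atom} has $\ML$-formulas as arguments in place of proposition symbols. It is well known that such atoms can be eliminated (cf.\ \cite{hkmv19}). Suppose that $\Phi$ contains extended atoms, each under at most $\ell$ modal operators. Let $\Phi'$ arise by replacing each argument $\chi$ by a fresh symbol $z_\chi$, and let $\delta=\bigwedge_{j\le\ell}\Box^j\bigwedge_\chi(z_\chi\leftrightarrow\chi)$.

\begin{lemma}\label{lem:ext}
In either semantics, $\Phi$ is satisfiable in a given team of a given frame if and only if $\delta\wedge\Phi'$ is. A formula $\theta$ is valid if and only if $\neg\delta\vee\theta'$ is.
\end{lemma}
\begin{proof}
On teams that satisfy $\delta$, the expressions $\Phi$ and $\Phi'$ agree. Interpreting each $z_\chi$ as $\chi$ makes $\delta$ true everywhere without affecting $\Phi$. This gives the first claim and the ``if'' part of the second. For the ``only if'' part, split a team according to the truth value of $\delta$.
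\end{proof}

The translation preserves arity. If all arguments are propositional, it also preserves modal depth. We will often use the extended atom
\[
[\gamma:\chi_1,\dots,\chi_k]\sqsubseteq[\gamma':\chi'_1,\dots,\chi'_k]\ :=\ (\gamma\vee\gamma',\eta_1,\dots,\eta_k)\subseteq(\gamma',\chi'_1,\dots,\chi'_k),
\]
where $\eta_i=(\gamma\wedge\chi_i)\vee(\neg\gamma\wedge\chi'_i)$. A world that falsifies $\gamma$ gives both sides the same value. So the atom says that every value of $\vec\chi$ at a $\gamma$-world of the team is a value of $\vec\chi\,'$ at a $\gamma'$-world of the team. For $k=0$ we write $\gamma\sqsubseteq\gamma'$. This says that the team contains a $\gamma'$-world if it contains a $\gamma$-world.

\paragraph{Certificates.}
Fix a formula $\theta$ without extended atoms. By a subformula we always mean an occurrence. For an atom $\alpha$ of $\theta$, let $\vec x_\alpha$ list the symbols in $\alpha$. Let $D(\theta)$ be the set of all pairs $(\alpha,v)$ in which $v$ is a truth assignment to $\vec x_\alpha$. For $A\subseteq D(\theta)$ put $A_\alpha=\{v\mid(\alpha,v)\in A\}$. We call $A$ \emph{admissible} if each $A_\alpha$, viewed as a team, satisfies $\alpha$. For a subformula $\varphi$, let $\varphi^A\in\ML$ be obtained by replacing each atom $\alpha$ by $\bigvee_{v\in A_\alpha}\vec x_\alpha=v$.

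A \emph{position} is a pair $(w,\varphi)$ of a world and a subformula. From $(w,\varphi_1\wedge\varphi_2)$ and $(w,\varphi_1\vee\varphi_2)$ there are \emph{moves} to $(w,\varphi_1)$ and $(w,\varphi_2)$. From $(w,\Box\varphi)$ and $(w,\Diamond\varphi)$ there are moves to all $(u,\varphi)$ with $wRu$. Positions with a disjunction or a diamond are \emph{choice positions}.

An \emph{$A$-play from $w$} is a sequence of moves from $(w,\theta)$ to a position $(u,\alpha)$ with $\alpha$ an atom, such that $w'\Vdash\varphi^A$ for every position $(w',\varphi)$ on it. The play \emph{realizes} the pair $(\alpha,u(\vec x_\alpha))$. A \emph{certificate} for $\theta$ in $M,T$ consists of an admissible set $A$ and plays $\pi_d$, for $d\in A$, such that
\begin{enumerate}
\item[(C1)] $w\Vdash\theta^A$ for all $w\in T$, and
\item[(C2)] each $\pi_d$ is an $A$-play from a world of $T$ that realizes $d$.
\end{enumerate}
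It is \emph{coherent} if no two of its plays make different moves from the same choice position.

\begin{lemma}\label{lem:cert}
$M,T\lax\theta$ if and only if $\theta$ has a certificate in $M,T$. Moreover, $M,T\str\theta$ if and only if it has a coherent one.
\end{lemma}
\begin{proof}
A \emph{strategy} allows some of the moves at choice positions and all moves elsewhere. Let $T_\varphi$ be the set of worlds $w$ such that $(w,\varphi)$ is reached from $T\times\{\theta\}$ by allowed moves. The strategy is \emph{winning} if it allows a move at every choice position reached, and $T_\varphi$ satisfies $\varphi$ for every literal or atom $\varphi$. It is \emph{deterministic} if it allows at most one move at each choice position.

Splitting a team, or selecting a successor team, amounts to allowing each of its worlds a nonempty set of moves. Under the strict clauses these sets are singletons. Hence lax truth is equivalent to the existence of a winning strategy, and strict truth to the existence of a deterministic one.

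Given a winning strategy, put $A_\alpha=T_\alpha(\vec x_\alpha)$. Then $A$ is admissible. Induction from the leaves of $\theta$ shows that $\varphi^A$ is true throughout $T_\varphi$. This gives (C1), and it shows that every $d\in A$ is realized by an $A$-play of allowed moves. If the strategy is deterministic, these plays are coherent.

Conversely, take a certificate. At a choice position $(w,\varphi)$ with $w\Vdash\varphi^A$, allow the moves that the plays $\pi_d$ make from it. If there are none, allow one move to a position $(u,\psi)$ with $u\Vdash\psi^A$. By (C1) and induction from the root, every position $(u,\psi)$ reached satisfies $u\Vdash\psi^A$. So the literals are satisfied and $T_\alpha(\vec x_\alpha)\subseteq A_\alpha$. By (C2), equality holds. Since $A$ is admissible, the strategy is winning. It is deterministic if the certificate is coherent.
\end{proof}

\begin{proposition}\label{prop:same}
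A formula without $\sim$ is satisfiable under lax semantics if and only if it is satisfiable under strict semantics.
\end{proposition}
\begin{proof}
Only one direction needs proof. Given a certificate in $M,T$, take the disjoint union of $|A|+1$ copies of $M,T$ and place each play in a copy of its own. The resulting certificate is coherent.
\end{proof}

In the upper bound proofs, $n$ is the length of the input $\Phi$, and $N$ is the sum of the numbers $|D(\theta)|$ over its components $\theta$. We always have $N\le n2^n$. For $\Phi\in\B(\Minc_k)$ we have $N\le n4^k$.

\section{Complexity of Satisfiability for Lax Semantics}\label{sec:lax}

\subsection{Upper bound for lax semantics}

Lax certificates impose no condition that links different plays, so the existence of each play can be expressed in $\ML$. Let $d=(\alpha,v)$, and let $\theta=\varphi_0,\dots,\varphi_t=\alpha$ be the branch of the syntax tree that leads to $\alpha$. Define $\rho_t=\alpha^A\wedge\vec x_\alpha=v$ and, for $j<t$,
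\[
\rho_j=\begin{cases}\varphi_j^A\wedge\rho_{j+1}&\text{if $\varphi_j$ is a conjunction or a disjunction,}\\
\varphi_j^A\wedge\Diamond\rho_{j+1}&\text{if $\varphi_j$ begins with $\Box$ or $\Diamond$.}\end{cases}
\]
Put $\rho^A_d=\rho_0$. Then $w\Vdash\rho_d^A$ if and only if some $A$-play from $w$ realizes $d$. The formulas $\theta^A$ and $\rho^A_d$ have size polynomial in $n$ and $N$, and modal depth at most $n$. Both are monotone in $A$: enlarging $A$ preserves their truth.

The next lemma shows that falsity has equally short descriptions. For $\alpha=(\vec p\subseteq\vec q)$, say that $(\alpha,v)$ is \emph{supported} in $A$ if $v(\vec p)=v'(\vec q)$ for some $v'\in A_\alpha$. For $\theta\in\Minc$, a set $A$ is admissible exactly when all its elements are supported in $A$.

\begin{lemma}\label{lem:refute}
Let $\theta\in\Minc$. Then $M,T\not\lax\theta$ if and only if there is a chain of sets $D(\theta)=A_0\supsetneq\dots\supsetneq A_t$, with $A_{j+1}=A_j\setminus\{d_j\}$, such that
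\begin{enumerate}
\item[(a)] for each $j<t$, either $d_j$ is not supported in $A_j$, or $\neg\rho^{A_j}_{d_j}$ is true at all worlds of $T$;
\item[(b)] $\neg\theta^{A_t}$ is true at some world of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there are both such a chain and a certificate with set $A$. We show that $A\subseteq A_j$ by induction on $j$. If $A\subseteq A_j$ and $d_j\in A$, then $d_j$ is supported in $A_j$. By (C2) and monotonicity, $\rho_{d_j}^{A_j}$ is true somewhere in $T$, contrary to (a). Hence $A\subseteq A_t$. Now (C1) and monotonicity contradict (b).

Conversely, suppose that there is no certificate. Starting from $D(\theta)$, remove elements according to (a) for as long as possible. The final set $A_t$ is admissible, and each of its elements is realized by an $A_t$-play from a world of $T$. Therefore (C1) fails for $A_t$, which is (b).
\end{proof}

\begin{theorem}\label{thm:laxup}
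Under lax semantics, satisfiability of $\B(\Minc)$ is in $\NEXP$. For each fixed $k$, satisfiability of $\B(\Minc_k)$ is in $\PSPACE$.
\end{theorem}
\begin{proof}
Guess truth values for the components that make $\Phi$ true. Then build two sets $U$ and $E$ of $\ML$-formulas, starting from $U=E=\{\top\}$.
\begin{itemize}
\item For a component $\theta$ guessed true, guess an admissible set $A$. Add $\theta^A$ to $U$, and add $\rho^A_d$ to $E$ for each $d\in A$.
\item For a component $\theta$ guessed false, guess a chain $A_0\supsetneq\dots\supsetneq A_t$ as in Lemma~\ref{lem:refute}. Add $\neg\rho^{A_j}_{d_j}$ to $U$ whenever $d_j$ is supported in $A_j$, and add $\neg\theta^{A_t}$ to $E$.
\end{itemize}
By Lemmas~\ref{lem:cert} and~\ref{lem:refute}, $\Phi$ is satisfiable if and only if, for some guess, there is a team in which every formula of $U$ is true everywhere and every formula of $E$ is true somewhere. Such a team exists if and only if $\varepsilon\wedge\bigwedge U$ is satisfiable for each $\varepsilon\in E$. Indeed, we can take the disjoint union of pointed models of these formulas and let the team consist of their distinguished points.

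The total length $\sigma$ of the formulas to be tested is polynomial in $n$ and $N$, and their modal depth is at most $n$. A satisfiable formula of this kind has a tree model of depth at most $n$ and branching at most $\sigma$ \cite{brv01}. Since $\sigma=2^{O(n)}$, these models have $2^{O(n^2)}$ worlds, so we can guess and check them in exponential time.

For fixed $k$, the number $\sigma$ is polynomial in $n$, and so is the length of the guess. We try all guesses and use the fact that satisfiability of $\ML$ is in $\PSPACE$ \cite{lad77}.
\end{proof}

\subsection{Lower bound for lax semantics}

The matching lower bounds are known. Validity of $\Minc$ under lax semantics is $\coNEXP$-hard \cite{hkmv19}. Satisfiability and validity of $\ML$ are $\PSPACE$-hard \cite{lad77}, and by flatness this carries over to team semantics.

\begin{corollary}
Under lax semantics, satisfiability of $\B(\Minc)$ is $\NEXP$-complete, and validity and entailment of $\Minc$ are $\coNEXP$-complete. For each $k\ge1$, the corresponding problems for $\Minc_k$ are $\PSPACE$-complete.
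\end{corollary}

Together with Proposition~\ref{prop:same}, we also obtain the answer to the question of Hella and Stumpf \cite{hs15}. By Lemma~\ref{lem:ext}, it applies to the extended atoms that they use as well.

\begin{corollary}
For each $k\ge1$, satisfiability of $\Minc_k$ is $\PSPACE$-complete under both semantics.
\end{corollary}

\section{Complexity of Satisfiability for Strict Semantics}\label{sec:strict}

\subsection{Upper bound for strict semantics}

Lemma~\ref{lem:refute} is not available for strict semantics. We instead preserve the truth values of the formulas $\varphi^A$ for all $A$ at once. This works for both semantics and both kinds of atoms.

\begin{lemma}\label{lem:small}
In either semantics, a satisfiable Boolean combination $\Phi$ of formulas has a model with $2^{O(n(N+n))}$ worlds.
\end{lemma}
\begin{proof}
Let $\Phi$ hold in $M,T$, where $T\ne\emptyset$. The \emph{level} of a subformula is the number of modal operators above it. Replace $M$ by the model on $W\times\{0,\dots,n\}$ that has an edge from $(w,j)$ to $(u,j+1)$ whenever $wRu$, with the valuation copied from $M$. Replace $T$ by $T\times\{0\}$. A subformula of level $j$ is only evaluated in layer $j$, so strategies in the two models correspond exactly. We may therefore assume that $M$ is layered in this way.

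For each true component fix a certificate, which we take to be coherent in the strict case. Let $\Gamma_j$ consist of all formulas $\varphi^A$, where $\varphi$ is a subformula of level $j$ of a component $\theta$ and $A\subseteq D(\theta)$. Then $|\Gamma_j|\le n2^N$. We select a subset $W_j$ of each layer $j$ as follows.
\begin{itemize}
\item Put into $W_j$ the worlds of layer $j$ that occur in the fixed plays. There are at most $N$ of them.
\item Put into $W_0$ one world of $T$. For each $\gamma\in\Gamma_0$ that is false somewhere in $T$, add one such world of $T$.
\item For each $w\in W_j$ and $\gamma\in\Gamma_{j+1}$, put into $W_{j+1}$ a successor of $w$ that satisfies $\gamma$ and one that falsifies $\gamma$, as far as these exist.
\end{itemize}
Then $W_0\subseteq T$ and $|W_j|\le(2n2^N+N+1)^{j+1}$. Let $M'$ be the submodel induced on the union of the sets $W_j$, and let $T'=W_0$.

By induction on $\varphi$, if $\varphi$ has level $j$ and $w\in W_j$, then $\varphi^A$ has the same truth value at $w$ in $M'$ as in $M$. The modal cases use the third item above. By the second item, (C1) holds for a set $A$ in $M',T'$ exactly when it holds in $M,T$. Moreover, the $A$-plays of $M'$ from $T'$ are exactly the $A$-plays of $M$ from $T$ that stay inside $M'$.

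Hence every certificate in $M',T'$ is one in $M,T$, and the fixed certificates remain certificates in $M',T'$. Coherence does not depend on the model. By Lemma~\ref{lem:cert}, each component has the same truth value in both teams.
\end{proof}

In particular, all problems in the table coincide with their restrictions to finite models.

\begin{theorem}\label{thm:strictup}
In either semantics, satisfiability of $\B(\Minc)$ and of $\B(\Mind)$ is in $\NEEXP$. For each fixed $k$, satisfiability of $\B(\Minc_k)$ is in $\NEXP$.
\end{theorem}
\begin{proof}
Guess a model of the size given by Lemma~\ref{lem:small}, together with a nonempty team. Evaluate each component by trying all possible certificates. A certificate consists of a set $A$ and at most $N$ sequences of at most $n$ positions. So there are $2^{\mathrm{poly}(n,N)}$ candidates, and the whole computation takes time $2^{\mathrm{poly}(n,N)}$. This is doubly exponential in general and singly exponential for fixed $k$.
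\end{proof}

\subsection{Lower bound for strict semantics}\label{sec:strictlow}

A \emph{tiling system} $\mathcal T=(C,H_0,H_1,c_0)$ consists of a finite set $C$, relations $H_0,H_1\subseteq C^2$ and a tile $c_0\in C$. The \emph{$0$-neighbour} of a point $(x,y)$ is $(x+1,y)$, and its \emph{$1$-neighbour} is $(x,y+1)$. A \emph{$K$-tiling} is a map $\tau\colon\{0,\dots,K-1\}^2\to C$ such that $\tau(0,0)=c_0$ and $(\tau(P),\tau(P'))\in H_e$ whenever $P'$ is the $e$-neighbour of $P$ in the square. We use the standard encoding of computations by tilings \cite{veb97,sch19} in the following form.

\begin{proposition}\label{prop:tiling}
For every language $\Lambda$ in $\NEXP$ (in $\NEEXP$) there are a polynomial $p\ge1$ and a polynomial-time map $x\mapsto\mathcal T_x$ with the following property. For every $K\ge2^{p(|x|)}$ (every $K\ge2^{2^{p(|x|)}}$), we have $x\in\Lambda$ if and only if $\mathcal T_x$ has a $K$-tiling.
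\end{proposition}

Since boundary conventions vary, we recall the encoding. Take a one-tape machine with a left end marker, all of whose computations halt within the time bound. A tile records three adjacent symbols of a configuration and the transition to be applied. The relation $H_0$ makes the triples overlap and keeps the transition constant along a row, and $H_1$ updates the middle symbol. Special tiles, beginning with $c_0$, spell out the initial configuration. Accepting configurations repeat, and no tile contains a rejecting state. For $K$ large enough, the right border cannot influence the computation before it halts.

Fix $\mathcal T$ and $m\ge2$. Put $L=2^{m-1}$, $K=2^L$ and $I=\{0,\dots,2L-1\}$. An \emph{address} is a function $f\colon I\to\{0,1\}$. We identify it with the point of the $K\times K$ square whose $e$-th coordinate is $\sum_{j<L}f(eL+j)2^j$.

We construct a formula that is valid if and only if there is no $K$-tiling. A countermodel will contain one \emph{selector} for each $i\in I$ and one \emph{cell} for each address. Under a strict diamond, selector $i$ chooses one pair of bits $(f(i),g(i))$. Together the selectors thus choose two addresses $f$ and $g$. The formula then claims that a selector is absent, or that no cell has address $f$, or that $f$ and $g$ are neighbours with incompatible tiles.

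\paragraph{The shape of the models.}
We use the symbols $s,a,b$, tuples $\vec r=r_1\cdots r_m$ and $\vec q=q_1\cdots q_m$, and a symbol $t_c$ for each $c\in C$. The \emph{index} of a world is its value of $\vec r$, a number in $I$. The $j$-th bit of $i\in I$ is written $i_j$. Note that $\{1,\dots,m\}\subseteq I$. For a list $P$ of symbols, let $\F{keep}(P)=\bigwedge_{p\in P}((p\to\Box p)\wedge(\neg p\to\Box\neg p))$. Define the $\ML$-formulas
\begin{align*}
\F{bit}&= s\wedge\Diamond\top\wedge\F{keep}(s,a,b,\vec r),\\
\F{sel}&=\F{keep}(\vec r)\wedge\Box\F{bit}\wedge\bigwedge_{\beta,\beta'\in\{0,1\}}\ \bigwedge_{j=1}^m\Diamond(a=\beta\wedge b=\beta'\wedge\vec q=j),\\
\F{cell}&=\neg s\wedge\Box\neg s\wedge\Bigl(\bigvee_{c\in C}t_c\Bigr)\wedge(\Box\neg a\to t_{c_0}),\\
\F{struc}&=\Bigl(\bigwedge_{j=1}^m\Diamond(s\wedge\vec r=j)\Bigr)\wedge\Box(s\to\F{sel})\wedge\Box\bigl(\neg s\to(\Diamond\top\wedge\Box\F{cell})\bigr).
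\end{align*}
A \emph{cell} is a world that satisfies $\F{cell}$. It \emph{matches} an address $f$ if each of its successors $v$ has $v(a)=f(v(\vec r))$.

\paragraph{The claims.}
Let $r_{\vec q}=\bigvee_{j=1}^m(\vec q=j\wedge r_j)$. Let $\vec r-1$ be the tuple whose $j$-th entry is $r_j\leftrightarrow\bigvee_{j'<j}r_{j'}$; it computes the predecessor of a nonzero index. For $c,c'\in C$, $p\in\{a,b\}$ and $e\in\{0,1\}$, define
\begin{align*}
\F{gap}={}&[s:\vec q,\neg r_{\vec q}]\sqsubseteq[s:\vec r,a],\\
\F{miss}={}&\Diamond\bigl([\neg s:\vec r,\neg a]\sqsubseteq[s:\vec r,a]\bigr),\\
\F{has}(c,p)={}&\neg s\vee\Bigl((s\vee t_c)\wedge(s\sqsubseteq\neg s)\wedge\Box\bigl([\neg s:\vec r,a]\sqsubseteq[s:\vec r,p]\bigr)\Bigr),\\
\F{next}_e={}&\bigl((s\wedge r_m\ne e)\to(a\leftrightarrow b)\bigr)\wedge\bigl(s\sqsubseteq(s\wedge r_m=e\wedge\neg a\wedge b)\bigr)\\
&\wedge\Bigl(\bigl[s\wedge\neg(a\leftrightarrow b)\wedge\textstyle\bigvee_{j<m}r_j:\vec r-1\bigr]\sqsubseteq[s\wedge a\wedge\neg b:\vec r]\Bigr),\\
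\F{clash}_{e,c,c'}={}&\F{next}_e\wedge\F{has}(c,a)\wedge\F{has}(c',b).
\end{align*}
Let $\Psi$ consist of $\F{gap}$, $\F{miss}$ and all formulas $\F{clash}_{e,c,c'}$ with $(c,c')\notin H_e$. Put
\[
\theta_{\mathcal T,m}=\neg\F{struc}\vee\bigvee_{\psi\in\Psi}\Box\Diamond\psi .
\]
This formula can be computed in time polynomial in $|\mathcal T|+m$. It has modal depth $3$, and its atoms have propositional arguments and arity at most $m+2$.

An \emph{$(f,g)$-team with cells $Y$} is a team $S\cup Y$ in which $Y$ is a set of cells, all worlds of $S$ satisfy $\F{bit}$, and $S(\vec r,a,b)=\{(i,f(i),g(i))\mid i\in I\}$.

\begin{lemma}\label{lem:claims}
Let $Z=S\cup Y$ be an $(f,g)$-team with cells $Y$. The following hold in both semantics.
\begin{enumerate}
\item[(a)] $Z$ satisfies $\F{miss}$ if and only if no cell in $Y$ matches $f$.
\item[(b)] $Z$ satisfies $\F{has}(c,a)$ if and only if some cell in $Y$ satisfies $t_c$ and matches $f$. The same holds for $\F{has}(c,b)$ and $g$.
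\item[(c)] $Z$ satisfies $\F{next}_e$ if and only if $g$ is the $e$-neighbour of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each world of $S$ has a successor, and all its successors inherit its values of $s,\vec r,a,b$. Successors of cells falsify $s$. Consider any subteam of $R(Z)$ that contains a successor of each world of $S$. It follows that the values of $(\vec r,a,b)$ at its $s$-worlds are exactly the triples $(i,f(i),g(i))$.

(a) In such a subteam, the atom of $\F{miss}$ says that every $\neg s$-world $v$ has $v(a)\ne f(v(\vec r))$. So $\F{miss}$ requires each cell in $Y$ to have a successor of this kind. If each has one, then choosing one for each cell, and any successor for each world of $S$, makes $\F{miss}$ strictly true.

(b) In any split that makes $\F{has}(c,a)$ true, the right disjunct receives a team $S\cup Y'$ with $Y'\subseteq Y$. Its three conjuncts say that all cells in $Y'$ satisfy $t_c$, that $Y'\ne\emptyset$, and that all cells in $Y'$ match $f$. Conversely, if $u$ is a suitable cell, split $Z$ into $Y\setminus\{u\}$ and $S\cup\{u\}$. The case of $b$ is the same.

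(c) Let $J=\{eL,\dots,eL+L-1\}$. The first conjunct says that $f$ and $g$ agree outside $J$. The second says that $(f(i_0),g(i_0))=(0,1)$ for some $i_0\in J$. Given the first, the third says that $(f(i-1),g(i-1))=(1,0)$ whenever $f$ and $g$ differ at some $i\in J\setminus\{eL\}$. By downward induction, the pair of bits is then $(1,0)$ at all positions of $J$ below $i_0$. There is no difference above $i_0$, since it would force the pair $(1,0)$ at $i_0$. So $g$ arises from $f$ by adding $1$ to the $e$-th coordinate. Conversely, such an addition satisfies all three conditions.
\end{proof}

\begin{lemma}\label{lem:red}
The formula $\theta_{\mathcal T,m}$ is valid under strict semantics if and only if $\mathcal T$ has no $K$-tiling.
\end{lemma}
\begin{proof}
Assume that there is no $K$-tiling, and take any team in any model. Send the worlds that falsify $\F{struc}$ to the first disjunct. Let $T$ be the remaining team, which we may assume to be nonempty. It suffices to show that $T\str\Box\Diamond\psi$ for one $\psi\in\Psi$, since the other disjuncts can receive the empty team.

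Call the $s$-worlds of $R(T)$ \emph{selectors}. For each other world of $R(T)$ fix one successor, and let $Y$ be the set of these successors. They are cells. Given addresses $f$ and $g$, let each selector with index $i$ choose one successor with $a=f(i)$ and $b=g(i)$. By $\F{sel}$, it may in addition choose the value of $\vec q$ freely in $\{1,\dots,m\}$. The chosen successors, together with $Y$, form a team $Z_{f,g}$ that is a strict successor team of $R(T)$. There are three cases.

\emph{Case 1: some $i^*\in I$ is not the index of a selector.} Take $f=g$ with $f(j)=i^*_j$ for $1\le j\le m$. Let each selector with index $i$ choose $\vec q=j$ for some $j$ with $i_j\ne i^*_j$. At its chosen successor, $(\vec q,\neg r_{\vec q})$ has the value $(j,f(j))$. By $\F{struc}$ there is a selector with index $j$, and at its chosen successor $(\vec r,a)$ has this same value. Hence $Z_{f,g}$ satisfies $\F{gap}$.

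In the remaining cases every index occurs, so each $Z_{f,g}$ is an $(f,g)$-team with cells $Y$.

\emph{Case 2: some address $f$ is matched by no cell in $Y$.} Then $Z_{f,f}$ satisfies $\F{miss}$ by Lemma~\ref{lem:claims}(a).

\emph{Case 3: every address $f$ is matched by a cell $u_f\in Y$.} Choose a tile $\tau(f)$ with $u_f\Vdash t_{\tau(f)}$. A cell that matches the zero address satisfies $\Box\neg a$, so for that address we can choose $c_0$. Since $\tau$ is not a tiling, some $f$ has an $e$-neighbour $g$ with $(\tau(f),\tau(g))\notin H_e$. By Lemma~\ref{lem:claims}(b,c), the team $Z_{f,g}$ satisfies $\F{clash}_{e,\tau(f),\tau(g)}$.

For the converse, let $\tau$ be a $K$-tiling. We build a finite tree whose root $w$ has the following children. Symbols that are not mentioned are false.
\begin{itemize}
\item For each $i\in I$ there is one child with $s$ true and index $i$. It has $4m$ children with $s$ true and index $i$, one for each value of $(a,b,\vec q)$ with $\vec q\in\{1,\dots,m\}$. Each of these has a single child with the same valuation as itself.
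\item For each address $f$ there is one child, whose only child $u_f$ satisfies $t_{\tau(f)}$. For each $i\in I$, the world $u_f$ has one child with index $i$ and $a=f(i)$.
\end{itemize}
Then $w\Vdash\F{struc}$, and the cell $u_f$ matches $f$ and no other address.

Suppose that $\{w\}\str\theta_{\mathcal T,m}$. Then $\{w\}\str\Box\Diamond\psi$ for some $\psi\in\Psi$. So $\psi$ holds in a team $Z$ that contains exactly one child of each child of $w$. For some $f$ and $g$, this is an $(f,g)$-team whose cells are all the worlds $u_{f'}$.

By Lemma~\ref{lem:claims}(a), $\psi$ is not $\F{miss}$. If $\psi=\F{clash}_{e,c,c'}$, then $g$ is the $e$-neighbour of $f$ and $(\tau(f),\tau(g))=(c,c')\notin H_e$, which is impossible. Finally, let $i^*$ have the bits $f(1),\dots,f(m)$. The team $Z$ contains an $s$-world with index $i^*$ and with $\vec q=j$ for some $j\in\{1,\dots,m\}$. There $(\vec q,\neg r_{\vec q})$ has the value $(j,1-f(j))$, which is not a value of $(\vec r,a)$ at any $s$-world of $Z$. So $\psi$ is not $\F{gap}$ either, a contradiction.
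\end{proof}

\begin{theorem}\label{thm:strictlow}
Under strict semantics, validity is $\coNEEXP$-hard for $\Minc$ and $\coNEXP$-hard for $\Minc_1$. Both bounds hold already for formulas of modal depth~$3$.
\end{theorem}
\begin{proof}
For $\Lambda\in\NEEXP$, apply Proposition~\ref{prop:tiling} and Lemma~\ref{lem:red} with $m=p(|x|)+1$. Then remove the extended atoms by Lemma~\ref{lem:ext}.

For $\Lambda\in\NEXP$, take the least $m\ge2$ with $2^{m-1}\ge p(|x|)$. As observed in \cite{hs15}, atoms of arity $k$ can be expressed by unary ones. Indeed, $\vec\chi\subseteq\vec\chi\,'$ is equivalent to
\[
\bigwedge_{v\in\{0,1\}^k}\bigl((\vec\chi=v)\subseteq(\vec\chi\,'=v)\bigr).
\]
Here $k\le m+2=O(\log|x|)$, so this replacement takes polynomial time. We finish by Lemma~\ref{lem:ext}.
\end{proof}

\begin{corollary}
Under strict semantics, satisfiability of $\B(\Minc)$ is $\NEEXP$-complete, and validity and entailment of $\Minc$ are $\coNEEXP$-complete. For each $k\ge1$, satisfiability of $\B(\Minc_k)$ is $\NEXP$-complete, and validity and entailment of $\Minc_k$ are $\coNEXP$-complete.
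\end{corollary}

By the nondeterministic time hierarchy theorem \cite{sfm78}, strict validity of $\Minc$ is therefore not polynomial-time reducible to lax validity.

\section{Discussion}\label{sec:disc}

We give two further applications of these methods. The first concerns \emph{pointed binary trees}: the model is a tree in which every node has two children or none, and the team consists of the root. In \cite{hkmv20}, satisfiability of $\Minc$ over this class was shown to be $\NEXP$-complete for strict semantics. The lax case has the same complexity, because a binary tree leaves no room for two nodes with the same address.

\begin{theorem}
Satisfiability of $\Minc$ over pointed binary trees, and over finite pointed binary trees, is $\NEXP$-complete under lax semantics.
\end{theorem}
\begin{proof}
A model can be cut off at depth $n$, which leaves fewer than $2^{n+1}$ nodes. For the upper bound we guess such a tree together with a winning strategy.

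For the lower bound, apply Proposition~\ref{prop:tiling} with $K=2^{p(|x|)}$, and put $m=2p(|x|)$. Following Ladner \cite{lad77}, let
\[
\F{tree}=\bigwedge_{j=0}^{m-1}\Box^j\bigl(\Diamond r_{j+1}\wedge\Diamond\neg r_{j+1}\wedge\F{keep}(r_1,\dots,r_j)\bigr).
\]
If the root of a binary tree satisfies $\F{tree}$, then each value of $\vec r$ occurs at exactly one node of depth $m$. Read the two halves $\vec x_0,\vec x_1$ of $\vec r$ as coordinates, and let $\vec r^{\,e}$ be $\vec r$ with $\vec x_e$ replaced by $\vec x_e-1$. Let $\F{tile}$ be a propositional formula stating that exactly one $t_c$ is true, and that it is $t_{c_0}$ if $\vec r=0$. Consider
\[
\F{tree}\wedge\Box^m\Bigl(\F{tile}\wedge\bigwedge_{e\in\{0,1\},\,c\in C}\bigl[t_c\wedge\vec x_e\ne0:\vec r^{\,e}\bigr]\sqsubseteq\bigl[\textstyle\bigvee_{(c',c)\in H_e}t_{c'}:\vec r\,\bigr]\Bigr).
\]
In a binary tree that satisfies this formula, the nodes of depth $m$ define a map from the square to $C$, and the atoms say that this map respects $H_0$ and $H_1$. Conversely, a $K$-tiling gives a model on the full binary tree of depth $m$. Lemma~\ref{lem:ext} removes the extended atoms.
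\end{proof}

The second application concerns independence atoms. Strictness was used in Lemma~\ref{lem:red} only to make each selector choose a single pair of bits. A dependence atom has the same effect in lax semantics.

\begin{theorem}
In both semantics, satisfiability of $\B(\Mind)$ is $\NEEXP$-complete, and validity and entailment of $\Mind$ are $\coNEEXP$-complete.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:strictup}. For the lower bound we first allow both kinds of atoms. The extended atom
\[
\F{dep}=(s\wedge a,\,s\wedge b)\perp_{s\vec r}(s\wedge a,\,s\wedge b)
\]
says that on $s$-worlds the index determines $a$ and $b$. In $\theta_{\mathcal T,m}$, replace each $\Box\Diamond\psi$ by $\Box\Diamond(\psi\wedge\F{dep})$.

The teams $Z_{f,g}$ in the proof of Lemma~\ref{lem:red} satisfy $\F{dep}$. So if there is no $K$-tiling, the new formula is valid in strict semantics, and hence in lax semantics. In the tree built from a tiling, every lax successor team of $R(\{w\})$ that satisfies $\F{dep}$ is an $(f,g)$-team containing all the cells $u_{f'}$. Lemma~\ref{lem:claims} holds in both semantics, so the rest of that proof shows that the new formula fails at the root in both. By Lemma~\ref{lem:ext}, validity is thus $\coNEEXP$-hard for formulas with both kinds of atoms.

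It remains to eliminate inclusion atoms. In first-order logic this is done with universal quantifiers \cite{gal12}, and we use auxiliary successors in their place. Let $\eta$ be a formula of modal depth $\ell$ with set of symbols $P$. Take fresh symbols $h$ and $\vec y=y_0y_1y_2$, and put
\begin{align*}
\F{copy}&=\bigwedge_{v\in\{0,1\}^3}\Diamond(h\wedge\vec y=v)\wedge\bigwedge_{p\in P}\bigl((p\to\Box(h\to p))\wedge(\neg p\to\Box(h\to\neg p))\bigr),\\
\F{help}&=\neg h\wedge\bigwedge_{j\le\ell}\Box^j(h\vee\F{copy}).
\end{align*}
For $\alpha=(\vec p\subseteq\vec q)$, let $\alpha^\circ$ be the extended atom $\mu_1\perp_{\vec\zeta}\mu_2$, where
\[
\mu_1=y_1\wedge(y_0\vee\neg y_2),\quad \mu_2=y_2\wedge(y_0\vee\neg y_1),\quad \zeta_i=(y_0\wedge q_i)\vee(\neg y_0\wedge p_i).
\]
Let $X$ be a team that satisfies $\F{copy}$, and let $X'$ be the set of $h$-worlds in $R(X)$. Then $X'(P,\vec y)=X(P)\times\{0,1\}^3$. Consider the worlds of $X'$ with $\vec\zeta=v$. On them the pair $(\mu_1,\mu_2)$ takes all four values if $v\in X(\vec q)$, exactly the three values other than $(1,1)$ if $v\in X(\vec p)\setminus X(\vec q)$, and no value otherwise. Hence $X'$ satisfies $\alpha^\circ$ if and only if $X$ satisfies $\alpha$.

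Define a translation $*$ that fixes literals and independence atoms, commutes with $\wedge$ and $\vee$, and satisfies
\[
(\Box\varphi)^*=\Box(h\vee(\neg h\wedge\varphi^*)),\quad(\Diamond\varphi)^*=\Diamond(\neg h\wedge\varphi^*),\quad\alpha^*=\Box(\neg h\vee(h\wedge\alpha^\circ)).
\]
Let $T$ satisfy $\F{help}$ in $M$, and let $M^-$ be $M$ without the edges into $h$-worlds. For a subformula $\varphi$ of level $j$ and a team $X\subseteq R^j(T)$ of $\neg h$-worlds, $\varphi^*$ holds in $M,X$ if and only if $\varphi$ holds in $M^-,X$. This follows by induction on $\varphi$ in either semantics. The case of inclusion atoms was shown above, and the new disjunctions can only be split according to $h$.

So if $\eta$ is valid, then $\neg\F{help}\vee\eta^*$ is valid. For the converse, take any model, make $h$ false everywhere, and attach to each world eight new $h$-successors as $\F{copy}$ requires. Every team of old worlds then satisfies $\F{help}$, hence $\eta^*$, and hence $\eta$ in the original model. A final application of Lemma~\ref{lem:ext} yields a formula of $\Mind$.
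\end{proof}

\section{Conclusion}\label{sec:concl}

Lax and strict semantics have the same satisfiable $\Minc$-formulas, but they are an exponential apart on the Boolean closure, and thus on validity and entailment. In lax semantics, the failure of a formula is witnessed by a single chain of sets of values. In strict semantics, a countermodel may have to defeat each of doubly exponentially many sets separately. Strict validity is $\mathrm{coNP}$-complete at modal depth $0$ \cite{hkmv19} and reaches its full complexity at depth $3$. We have not determined its complexity at depths $1$ and $2$.

\end{document}
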